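# Effective strict pro-definability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cubides Kovacsics, Hils and Ye proved strict pro-definability for the spaces of definable types that correspond to Huber's analytification, the real analytification, the Zariski–Riemann space and the $p$-adic spectrum. We give a quantitative form of their theorem. Data on polynomials of degree at most $d$ in $n$ variables come from a point of one of these spaces as soon as they extend, without local contradictions, to an explicit degree $D$. The bound is polynomial in $d$ for all four spaces, and singly exponential in $n$ for the first three.

## 1. Introduction

Hrushovski and Loeser [HL] showed that their model-theoretic version of the Berkovich analytification is strict pro-definable. Using beautiful pairs, Cubides Kovacsics, Hils and Ye [CHY] proved the same for four further spaces of definable types. A point of such a space is recorded by its behaviour on the polynomials of degree at most $d$, for $d=1,2,\dots$. Their theorem says that, for each $d$, the records of actual points form a definable set.

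How does one recognise these records? The natural test is to prolong a record to a higher degree $D$ without violating the axioms of valuations, orderings or power classes. For the uniform defining schemes of [CY], strict pro-definability is equivalent, by compactness, to the existence of a $D$ for which this test is conclusive. This gives no estimate for $D$.

The qualitative theorem has since been extended to $p$-adic imaginaries [AJ], to bounded types in separably closed valued fields [HH], and to types orthogonal to the value group in further henselian fields [CVY]. We know of no degree bounds in these works. Here we obtain such bounds for all four spaces of [CHY].

### 1.1. Summary of main results

Fix $n\ge1$. Let $T$ be a completion of $\mathrm{ACVF}$, $\mathrm{RCVF}$ or $p\mathrm{CF}$, with monster model $\mathcal U$. Let $\mathscr F$ be one of the following classes of global definable types in $x=(x_1,\dots,x_n)$:

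1. the bounded types in $\mathrm{ACVF}$ (Huber's analytification);
2. the types orthogonal to the value group in $\mathrm{RCVF}$ (the real analytification);
3. all definable types in $\mathrm{ACVF}$ (the Zariski–Riemann space);
4. all definable types in $p\mathrm{CF}$ (the $p$-adic spectrum).

Over a field $K$, let $A_D$ be the space of polynomials in $x$ of degree at most $D$. For $K\models T$, let $\Delta_D$ consist of the formulas $v(f)\le v(g)$ with $f,g\in A_D$. In case (2) add the formulas $f>0$. In case (4) fix $\nu\ge1$ and add the formulas "$f$ is a $\nu$-th power".

A *pretype of order $D$* is a choice of $\varphi$ or $\neg\varphi$ for each $\varphi\in\Delta_D$, such that any $M$ of the chosen formulas have a common solution. Here $M=4$ in cases (1)–(3). In case (4), $M=4+q+[K^\times:(K^\times)^\nu]$, where $q$ is the size of the residue field. So $M$ is independent of $n$ and $D$.

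In case (1), an *$\mathscr F$-pretype* is a pretype which, for each $f$ that it declares non-zero, contains $v(a)\le v(f)\le v(b)$ for some $a,b\in K^\times$. In case (2) we require this with $a=b$. In cases (3) and (4) every pretype is an $\mathscr F$-pretype. Within a definable family, being an $\mathscr F$-pretype is an explicit first-order condition.

**Main Theorem.** *There is an absolute constant $C$ with the following property. For $d\ge1$, put*
$$
D=\begin{cases}
6(d+1)^{4n+1}&\text{in cases (1) and (3)},\\
(2d)^{Cn^3}&\text{in case (2)},\\
6(2d)^{(4n+1)2^{n-1}}&\text{in case (4)}.
\end{cases}
$$
*A pretype of order $d$ over $\mathcal U$ is the restriction of a type in $\mathscr F$ if and only if it is the restriction of a definable $\mathscr F$-pretype of order $D$.*

Thus the image of $\mathscr F$ at level $d$ is the projection of an explicit definable set at an explicit level. The bounds do not depend on the characteristics or on $\nu$. By quantifier elimination, every formula is a Boolean combination of formulas from some $\Delta_d$, for suitable $\nu$. The theorem therefore applies to all definable subsets of affine space, and to varieties chart by chart.

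The hardest case is the real one, which rests on the following statement. A *truncated ordering of order $D$* over an ordered field is a map $\sigma\colon A_D\to\{-1,0,1\}$ extending the sign of constants, such that $\sigma(fg)=\sigma(f)\sigma(g)$ whenever $\deg f+\deg g\le D$, and $\sigma(f+g)=\sigma(f)$ whenever $\sigma(g)\in\{0,\sigma(f)\}$.

**Theorem A.** *Let $K$ be real closed and let $\sigma$ be a truncated ordering of order $(2d)^{Cn^3}$. Then any finitely many of the conditions $\operatorname{sign}f(x)=\sigma(f)$, for $f\in A_d$, have a common solution in $K^n$.*

The closest earlier result we know is the effective Positivstellensatz of Lombardi, Perrucci and Roy [LPR]. Their certificates imply such a statement with a tower of five exponentials in place of our single exponential.

Several ingredients are classical. Section 2 combines the Steinitz lemma with an effective form of the fundamental theorem of tropical geometry (cf. [MS]). The one-variable analysis in Section 3 goes back to Cohen [Co]; see also [Fl]. Section 4 adapts the critical point method [Re, BPR] to complex points that only look real in bounded degree.

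### Structure of the paper

Section 2 realises truncated valuations over algebraically closed fields. Section 3 descends to henselian fields, and Section 4 gives a more efficient descent to real closed fields. The main results are deduced in Section 5.

## 2. Truncated valuations

### 2.1. Preliminaries and notation

We write $\mathcal O$ and $\mathfrak m$ for a valuation ring and its maximal ideal, and $\mathrm{rv}(a)=a(1+\mathfrak m)$, so that $\mathrm{rv}(0)=0$.

An element $\varepsilon\ne0$ is *tiny* over a valued field $L$ if $v(\varepsilon)>\Gamma(L)$. The elements of $L(\varepsilon)^{\rm alg}$ whose values are bounded below in $\Gamma(L)$ form a valuation ring with residue field $L^{\rm alg}$. We call the residue of such an element its *limit*. A non-zero limit has the same $\mathrm{rv}$ as the element itself.

**2.1.1. Fact** ([ADH, Corollary 3.2.26]). *A finite-dimensional valued vector space over a maximally complete field $K$ has a valuation basis.*

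We allow the value $\infty$ on a subspace. We also use two standard complements. A valuation basis of a subspace extends to one of the whole space. If the values lie in $\Gamma(L)$, where $L\supseteq K$, then a valuation basis defines a valuation on the base change to $L$, which does not depend on the basis.

**2.1.2. Fact** (Steinitz lemma, [GS]). *For any norm on $\mathbb R^N$, a finite family of vectors of norm at most $s$ and sum zero can be ordered so that all partial sums have norm at most $Ns$.*

Let $X$ be an irreducible projective variety of dimension $n$ and degree $\delta$ over an algebraically closed valued field. The set $\overline X$ of reductions of its points is the special fibre of its flat closure, so it has dimension $n$ and degree at most $\delta$. In particular, it has at most $\delta$ components and is cut out by forms of degree at most $\delta$.

**2.1.3. Lemma.** *If a form $\Phi$ vanishes on $\overline X$, then $\Phi^\delta$ is the reduction of a form vanishing on $X$.*

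*Proof.* Choose linear forms $y_0,\dots,y_n$ over $\mathcal O$ with no common zero on $\overline X$. They define a finite map of degree $\delta$ from the cone over $X$ to affine space. A point of the cone is integral whenever its image is.

Lift $\Phi$ to a form $\Psi$ over $\mathcal O$. Its characteristic polynomial gives an identity
$$\Psi^\delta+a_1(y)\Psi^{\delta-1}+\dots+a_\delta(y)=0$$
on $X$, where the $a_j$ are forms. For integral $y$, each $a_j(y)$ is, up to sign, an elementary symmetric function of values of $\Psi$ at integral points of the cone. These values lie in $\mathfrak m$. Hence the coefficients of $a_j$ lie in $\mathfrak m$. ∎

### 2.2. Realisation over algebraically closed fields

**2.2.1. Definition.** Let $K$ be a valued field. A *truncated valuation of order $D$* is a total preorder $\preceq$ on $A_D$ satisfying the following axioms, where $f$ is called *null* if $0\preceq f$.

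- (V1) For $a,b\in K$, we have $a\preceq b$ if and only if $v(a)\le v(b)$.
- (V2) If $f\preceq g$ and $f\preceq h$, then $f\preceq g+h$.
- (V3) If $f\preceq g$ and $fh,gh\in A_D$, then $fh\preceq gh$. The converse holds when $h$ is not null.

It is *residually trivial* if, for equivalent non-null $f$ and $g$, there is $a\in K$ with $f\prec g-af$.

A *class map* is a multiplicative map $\kappa$ from the non-null elements of $A_D$ to $K^\times/(K^\times)^\nu$ which extends the quotient map on $K^\times$ and satisfies $\kappa(f)=\kappa(g)$ whenever $f\prec g-f$.

For a Hahn field $k((t^\Gamma))$ of characteristic zero with $\Gamma$ divisible, possibly trivial, we identify classes modulo $\nu$-th powers with the classes of leading coefficients.

**2.2.2. Theorem.** *Let $K$ be maximally complete and let $\preceq$ be a truncated valuation of order $D\ge6(d+1)^{4n+1}$.*

1. *On any finite subset of $A_d$, the preorder $\preceq$ is induced by $f\mapsto v(f(\xi))$, for some tuple $\xi$ in a valued field extension of $K$.*
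2. *Suppose that $K=k((t^\Gamma))$ is as above, $\preceq$ is residually trivial, and $\kappa$ is a class map. Then there are $L=k((t^G))$, with $G\supseteq\Gamma$ divisible, and $\xi\in(L^{\rm alg})^n$ inducing $\preceq$ on $A_d$. Moreover, for non-null $f\in A_d$, the element $\mathrm{rv}(f(\xi))$ lies in $\mathrm{rv}(L^\times)$ and has class $\kappa(f)$.*

*Proof.* Choose a valuation basis $e_1=1,e_2,\dots,e_N$ of $A_d$. Put $\delta=d^n$ and $s=2\delta^2$. Since $N\le(d+1)^n$, we have $3N^2sd\le D$.

*Step 1: monomials.* Let $H$ be the group of formal monomials $ae^\alpha$, where $a\in K^\times$ and $\alpha$ is an integer vector supported on the non-null $e_i$. The *length* of $ae^\alpha$ is $\sum|\alpha_i|$. Call a monomial *short* if its length is at most $s$, and *medium* if its length is at most $Ns$.

A monomial $m$ of length at most $D/d$ is a fraction $f/g$ of elements of $A_D$. Call it *integral* if $g\preceq f$ and *small* if $g\prec f$. Write $m\approx1$ if $g\prec f-g$.

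For two factors whose lengths add up to at most $D/d$, the axioms give the following rules. A product of integral monomials is integral, and is small if one factor is small. A product of monomials $\approx1$ is $\approx1$.

The same rules hold for any number of medium factors whose product is medium. To see this, apply Fact 2.1.2 to the exponents of the factors and of the inverse of the product. Rotate the resulting order so that this inverse comes last. All partial products then have length at most $2N^2s$, so the two-factor rules apply successively.

*Step 2: values.* Let $\mathcal M$ be the monoid generated by the short integral monomials. Let $U$ be its group of units, and put $U'=\{m:m^r\in U\text{ for some }r\ge1\}$. The image of $\mathcal M$ in the torsion-free group $H/U'$ contains no non-trivial pair of inverse elements. It is therefore contained in the non-negative cone of a total order.

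Let $G$ be the divisible hull of this ordered group and let $\gamma\colon H\to G$ be the natural map. No short small monomial lies in $U'$, since Step 1 would then make $1$ small. Hence, for short $m$,
$$\gamma(m)\ge0\iff m\text{ is integral}.$$
In particular, $\gamma$ extends the valuation of $K$.

*Step 3: leading terms, in case (2).* Let $\Lambda$ be the lattice of exponents of elements of $U'$. It is saturated because $\Gamma$ is divisible. The group $U$ is generated by short monomials, whose exponents span a sublattice of finite index in $\Lambda$. Considering a fundamental parallelepiped shows that $\Lambda$ is generated by exponents of medium monomials $m\in U'$.

By Step 1, neither such an $m$ nor its inverse is small. Residual triviality gives $a\in k^\times$ with $m/a\approx1$.

Let $H_1$ be generated by the medium monomials $\approx1$ in $U'$. Its lattice of exponents is $\Lambda$, and $H_1\cap K^\times=1+\mathfrak m$ by Step 1. Thus $H/H_1$ is the product of $\mathrm{rv}(K^\times)$ and a free abelian group.

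Both $\gamma$ and the homomorphism on $H$ induced by $\kappa$ kill $H_1$. Put $L=k((t^G))$. By choosing images for a basis of the free factor, we obtain a homomorphism
$$\chi\colon H\to\mathrm{rv}(L^\times)$$
which extends $\mathrm{rv}$ on $K^\times$ and kills $H_1$, and such that $\chi(m)$ has value $\gamma(m)$ and class $\kappa(m)$.

*Step 4: an integral model.* In case (1), let $L$ be any valued extension of $K$ whose value group contains $G$. In both cases, take $\varepsilon$ tiny over $L$ and put $\Omega=L(\varepsilon)^{\rm alg}$.

For non-null $e_i$, choose $b_i\in L$ of value $\gamma(e_i)$, with $b_1=1$. In case (2), require $\mathrm{rv}(b_i)=\chi(e_i)$. For null $e_i$, put $b_i=\varepsilon$. Let $X$ be the closure of the image of
$$\xi\longmapsto(e_1(\xi)/b_1:\dots:e_N(\xi)/b_N).$$
This is a Veronese variety of dimension $n$ and degree $\delta$.

For a form $F=\sum a_\alpha Y^\alpha$, put $\|F\|=\min v(a_\alpha b^\alpha)$. Let $\mathrm{in}(F)$ be the reduction of $F(b_1Y_1,\dots,b_NY_N)$ after rescaling it to have value zero. It is defined up to a scalar.

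Call $F$ a *relation* if $F(e_1,\dots,e_N)=0$. In each degree, a valuation basis of the relations over $K$ remains a valuation basis of the relations over $\Omega$. In degrees at most $\delta^2$, the ratio of two terms without null variables is short.

*Step 5: proof of (2).* Let $z$ have coordinate $1$ at the non-null indices and $0$ at the others. We claim that $\mathrm{in}(F)(z)=0$ for every relation $F$ of degree at most $\delta^2$.

By Step 4 we may assume that $F$ is defined over $K$. The claim is clear if every term contains a null variable. Otherwise, let $m_0$ be a term of least value. Each term $m$ of that value satisfies $m/(a_mm_0)\approx1$ for some $a_m\in k^\times$. All other terms evaluate to elements $\succ m_0$. Since $F(e)=0$, axiom (V2) forces $\sum a_m=0$. As $\chi(m/m_0)=\mathrm{rv}(a_m)$, this proves the claim.

By Lemma 2.1.3, it follows that $z\in\overline X$. Lift $z$ to a point of $X$, which comes from some $\xi\in\Omega^n$. The coordinates of $\xi$ are $K$-linear combinations of the $e_i(\xi)$, so they have limits. Replace $\xi$ by its limit. Then $e_i(\xi)=0$ for null $e_i$, and $\mathrm{rv}(e_i(\xi))=\chi(e_i)$ otherwise.

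By residual triviality, each non-null $f\in A_d$ has a unique dominant term $ae_i$. Hence $\mathrm{rv}(f(\xi))=\chi(ae_i)$, which proves (2).

*Step 6: proof of (1).* View elements of $A_d$ as linear forms in $Y$. Suppose that every component of $\overline X$ lies in a hyperplane $\mathrm{in}(f)=0$ with $f$ non-null. Then some product $P$ of at most $\delta$ such forms has $\mathrm{in}(P)$ vanishing on $\overline X$.

Lemma 2.1.3 gives a relation $F$ over $\Omega$ with $\|P^\delta-F\|>\|P^\delta\|$. Expanding $P^\delta$ in a valuation basis that extends one of the relations over $K$ shows that $F$ can be taken over $K$.

Let $m_0$ be the product of dominant terms of the linear factors of $P^\delta$. By (V3), $P^\delta(e)$ is equivalent to $m_0$. But $P^\delta(e)=(P^\delta-F)(e)$ is a sum of terms $\succ m_0$, a contradiction.

So some component lies in none of these hyperplanes. Given finitely many non-null $f$, including $1$, choose a point of this component off their hyperplanes. Lift it to $\xi$ and take the limit. Then $v(f(\xi))=\|f\|$ for these $f$, and all null elements of $A_d$ vanish at $\xi$. ∎

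## 3. Descent to henselian fields

Let $\Omega$ be an algebraically closed valued field of residue characteristic zero, and let $K$ be a subfield. For tuples of the same length, write $a\sim_Da'$ if $\mathrm{rv}(f(a))=\mathrm{rv}(f(a'))$ for all polynomials $f$ over $K$ of degree at most $D$.

### 3.1. Matching roots

**3.1.1. Lemma.** *Let $\mathcal H\subseteq\Omega[Z]$ be closed under differentiation. Suppose that $z\ne z'$ and $\mathrm{rv}(h(z))=\mathrm{rv}(h(z'))$ for all $h\in\mathcal H$. Then, on the smallest closed ball containing $z$ and $z'$, every non-zero $h\in\mathcal H$ has no root and has constant $\mathrm{rv}$.*

*Proof.* Normalise the ball to be $\mathcal O$, and normalise $h$ to have non-zero reduction, of degree $\mu$. If $\mu\ge1$, then the reduction of $h^{(\mu-1)}$ has degree one. It distinguishes the residues of $z$ and $z'$, contrary to the hypothesis. So $\mu=0$. ∎

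**3.1.2. Lemma.** *Let $g\in K[X,Z]$ have degree at most $e\le D$. Suppose that $g(a,Z)\ne0$ and $a\sim_{2eD}a'$. For each root $c$ of $g(a,Z)$ there is a unique $c'$ with $(a,c)\sim_e(a',c')$. It satisfies $(a,c)\sim_D(a',c')$. The map $c\mapsto c'$ is a bijection onto the roots of $g(a',Z)$ and preserves multiplicities.*

*Proof.* Uniqueness follows from Lemma 3.1.1, applied to the derivatives of $g(a',Z)$.

Delete the leading terms of $g$ that vanish at $a$, and hence at $a'$. Let $g_0$ be the remaining leading coefficient. Take a finite set $\mathcal H$ of polynomials of degree at most $D$ containing $1$ and all $Z$-derivatives of $g$. Consider the form
$$
\Phi_a(U)=g_0(a)^D\prod_c\Big(\sum_{h\in\mathcal H}h(a,c)U_h\Big),
$$
where the roots are counted with multiplicity. It is a resultant, so its coefficients are polynomials in $a$ of degree at most $2eD$. Corresponding coefficients of $\Phi_a$ and $\Phi_{a'}$ therefore have the same $\mathrm{rv}$.

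Fix a tuple $\rho=(\mathrm{rv}(h(a,c)))_h$. If $\rho_h\ne0$, choose $b_h$ with $\mathrm{rv}(b_h)=\rho_h$. Otherwise take $b_h$ tiny over $\Omega$. Substitute $U_h/b_h$ for $U_h$ in both forms, normalise, and reduce. The reductions agree.

Since $1\in\mathcal H$, the multiplicity of the factor $\sum_{\rho_h\ne0}U_h$ is the number of roots giving the tuple $\rho$. This matches the roots over $a$ with those over $a'$. By Lemma 3.1.1, the matching does not depend on $\mathcal H$. ∎

### 3.2. Rational points

**3.2.1. Proposition.** *Let $K$ be maximally complete, and let $L\supseteq K$ be henselian of residue characteristic zero. Suppose that $\xi\in(L^{\rm alg})^n$ satisfies $\mathrm{rv}(f(\xi))\in\mathrm{rv}(L)$ for all $f$ over $K$ of degree at most $\frac12(2d)^{2^{n-1}}$. Then $\xi\sim_d\eta$ for some $\eta\in L^n$.*

*Proof.* Write $\xi=(a,z)$. By induction on $n$, choose $a'\in L^{n-1}$ with $a\sim_{2d^2}a'$. Take a valuation basis of $A_d$ for $f\mapsto v(f(\xi))$, and let $\mathcal H$ be its closure under differentiation in the last variable. It suffices to find $z'\in L$ with
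$$\mathrm{rv}(h(a',z'))=\mathrm{rv}(h(a,z))\qquad(h\in\mathcal H).\tag{$*$}$$

If all the $h(a,Z)$ are constant, any $z'$ works. Otherwise choose $c$ closest to $z$ among the roots of the non-zero $h(a,Z)$. Lemma 3.1.2 gives $c'$ with $(a,c)\sim_d(a',c')$. Put $z'=c'+z-c$.

No root is closer to $z$ than $c$. Hence the value of $h(a,z)$ is the least value of a term in its Taylor expansion at $c$. Comparing the expansions at $c$ and $c'$ term by term proves $(*)$.

All conjugates of $z'$ over $L$ satisfy $(*)$. By Lemma 3.1.1, so does every point of the smallest closed ball containing them. Their mean lies in this ball and in $L$. ∎

## 4. Descent to real closed fields

The preceding argument squares the degree for each variable. In the real case we avoid this by working with critical points of a single function.

### 4.1. Almost real tuples

Let $R$ be a sufficiently saturated model of $\mathrm{RCVF}$, let $K$ be a small subfield, and put $\Omega=R[\sqrt{-1}]$. A tuple $a$ is *$D$-real* if $a\sim_D\bar a$.

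An element $u$ with $\mathrm{rv}(u)=\mathrm{rv}(\bar u)$ has a *sign*, namely that of its real part. Signs multiply, and a sum of positive elements is positive. We write $u<u'$ if $u'-u$ is positive in this sense. This relation is transitive.

A *fresh* $\varepsilon$ is a positive element of $R$ that is tiny over a real closed field containing $K$ and the real and imaginary parts of the current data. Adjoining $\varepsilon$ or $1/\varepsilon$ to a tuple preserves $D$-reality.

Fix $E\ge2$. A tuple $y$ is *$E$-algebraic* over $a$ if there are a rational linear combination $z$ of its coordinates and polynomials $g,g_0,g_i$ over $K$, of degree at most $E$, such that
$$g(a,Z)\ne0,\qquad g(a,z)=0,\qquad g_0(a,z)\ne0,\qquad y_i=\frac{g_i(a,z)}{g_0(a,z)}.$$
We call $y$ *real over $a$* if $(a,y)$ is $E$-real.

**4.1.1. Lemma.** *Let $a$ be $2E^3$-real and let $y$ be $E$-algebraic over $a$. There is $y^*$ such that, whenever $(a,b)$ is $2E^2D$-real,*
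$$(a,b,y^*)\sim_D(\bar a,\bar b,\bar y).$$
*We have $y^*=y$ if and only if $y$ is real over $a$. On the roots of $g(a,Z)$, the map $*$ is an involution preserving multiplicities. If $a$ has coordinates in $R$, then $y^*=\bar y$.*

*Proof.* Apply Lemma 3.1.2 to $(\bar a,\bar b)$ and $(a,b)$. This gives $z^*$ with $(a,b,z^*)\sim_{ED}(\bar a,\bar b,\bar z)$. By uniqueness, $z^*$ is independent of $b$ and $D$. Put $y_i^*=g_i(a,z^*)/g_0(a,z^*)$ and clear denominators. The remaining assertions follow from the same uniqueness and from complex conjugation. ∎

In particular, adjoining a real $E$-algebraic tuple divides the order of reality by at most $2E^2$. If $a$ is $E^7$-real, then the roots that are real over $a$, of all polynomials of degree at most $E$ not vanishing identically over $a$, are totally ordered by $<$.

**4.1.2. Lemma.** *Let $\deg g\le E$, let $g(a,Z)\ne0$ have leading coefficient $g_0(a)$, and let $(a,u)$ be $2E^3$-real. Then $g(a,u)$ has the sign of $g_0(a)\prod(u-c)$, where $c$ runs with multiplicity over the roots real over $a$.*

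*Proof.* Lemma 4.1.1 gives $\mathrm{rv}(u-c^*)=\mathrm{rv}(\overline{u-c})$. If $c\ne c^*$, it follows that $u\ne c$ and $(u-c)(u-c^*)>0$. ∎

### 4.2. Finite systems

A *$\delta$-system* in unknowns $Y$ with parameters $X$ is a system of equations over $K$ of the form
$$Y_i^{r_i}=h_i(X,Y),\qquad r_i\ge2,\quad\deg h_i\le r_i,\quad\deg_Yh_i<r_i,\quad\prod r_i\le\delta,$$
with one equation for each unknown. Its coordinate ring is free over $K[X]$ on the monomials $Y^\alpha$ with $\alpha_i<r_i$. Reduction to this basis does not raise degrees. So the characteristic polynomial of multiplication by $h$ has degree at most $\delta(\deg h+\delta)$.

Every solution $y$ over $a$ is $\delta^{O(1)}$-algebraic over $a$. Indeed, let $\Theta(X,\Lambda,Z)$ be the characteristic polynomial of $\sum\Lambda_iY_i$, and choose a rational vector $\lambda$ separating the solutions over $a$. If $y$ has multiplicity $\mu$, then
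$$y_i=-\frac{\partial_{\Lambda_i}\partial_Z^{\mu-1}\Theta}{\partial_Z^\mu\Theta}(a,\lambda,\lambda\cdot y).$$

From now on, $E=\delta^{C_0}$. The absolute constant $C_0$ is chosen so that $E$ exceeds all the degrees of size $\delta^{O(1)}$ occurring above and in the next proof. Those degrees do not depend on $E$.

**4.2.1. Lemma.** *Consider a $\delta$-system with parameters $(X,U)$, where $U$ is a single variable, and finitely many $F_j\in K[X,Y]$ of degree at most $\delta$. For each $a$ there is a finite set $W\subseteq K[X,U]$ of polynomials of degree at most $E$, none vanishing identically at $X=a$, with the following property.*

*If $(a,u)$ is $E^7$-real and no $w(a,u)$ vanishes, then the signs of the $w(a,u)$ determine which sign vectors the $F_j$ take at solutions real over $(a,u)$.*

*Proof. Step 1.* There are at most $\delta$ solutions. If a sign vector is not taken, then already some set of at most $\delta$ of its conditions is satisfied by no real solution.

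The indicator of each sign is a polynomial of degree at most two in that sign. So it suffices to count the real solutions with $h>0$, where $\pm h$ is a product of at most $2\delta$ of the $F_j$. There are finitely many such $h$, and we treat each separately.

*Step 2.* Choose an affine form $\ell(Y)$ with rational coefficients such that $z=h(1+\ell^2)$ separates the solutions over $K(a)(U)^{\rm alg}$ at which $h\ne0$. This is possible because the polynomial $h(y)(1+\ell(y)^2)$ in the coefficients of $\ell$ determines $y$ when $h(y)\ne0$.

Let $g$ be the characteristic polynomial of $z$. Let $p_0$ be the product of the distinct monic irreducible factors of $g(a,U,Z)$ over $K(a)(U)$, omitting $Z$. If $p_0=1$, there is nothing to count. Otherwise put $p_1=p_0'/\deg p_0$ and run Euclid's algorithm with monic remainders:
$$p_{j-1}=q_jp_j+\lambda_jp_{j+1}.$$
By the determinantal formulas for subresultants [BPR, Chapter 8] and long division, all coefficients here are quotients of polynomials in $(a,U)$ of degree $\delta^{O(1)}$. Put the numerators and denominators of the non-zero coefficients, including the $\lambda_j$, into $W$.

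*Step 3.* For $u$ as in the statement, $p_0$ specialises to a polynomial with simple roots, which are exactly the non-zero roots of $g(a,u,Z)$. By freeness, the solutions over $(a,u)$ are specialisations of the generic solutions. At most $\deg p_0$ of them therefore have $z\ne0$. It follows that $z$ is injective on those solutions.

Lemma 4.1.1 and uniqueness give $z(y^*)=z(y)^*$. Hence the real solutions with $h>0$ correspond bijectively to the positive roots of $p_0$ that are real over $(a,u)$.

*Step 4.* These roots are counted by Sturm's argument. Choose $s_0=s_1=1$ and $s_{j+1}=-s_{j-1}\operatorname{sign}\lambda_j$. At a real root of $p_j$ with $j\ge1$, the neighbouring terms of the sequence $(s_ip_i)$ have opposite signs. At a real root $c$ of $p_0$, the product $p_0p_1$ is negative at $c-\varepsilon$ and positive at $c+\varepsilon$, for fresh $\varepsilon$. Between consecutive real roots of all the $p_j$, signs are constant by Lemma 4.1.2.

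The required number is therefore the difference between the numbers of sign changes of $(s_ip_i)$ at $0$ and at $+\infty$. This depends only on the signs of the $w(a,u)$. ∎

### 4.3. Real points

**4.3.1. Theorem.** *There is an absolute constant $C_1$ such that, if $\xi\in\Omega^n$ is $(2d)^{C_1n^2}$-real, then any finitely many sign conditions on $A_d$ satisfied by $\xi$ have a solution in an ordered field extending $K$.*

*Proof.* Take a fresh $\varepsilon_0$. Replace each condition $f>0$ by $f-\varepsilon_0\ge0$, each $f<0$ by $-f-\varepsilon_0\ge0$, and each $f=0$ by $\pm f\ge0$. We obtain conditions $F_j\ge0$ satisfied by $\xi$.

Let $\omega$ be the inverse of a further fresh element. For each set $J$ of indices, put
$$Q_J=\omega\sum_{j\in J}F_j^2+\sum_{i=1}^nx_i^{2d+2}.$$
We regard these as polynomials over $K$ in $(\varepsilon_0,\omega,x)$. Put $\delta=(2d+2)^n$.

An $E$-real point lies *in piece $J$* if $F_j\le0$ for $j\in J$ and $F_j\ge0$ otherwise. Write $Q$ for the value of $Q_J$ at such a point. It does not depend on the choice of $J$, and it is non-negative.

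Let $0\le m\le n$. Below, $a$ denotes a tuple consisting of $\varepsilon_0,\omega$ and values of the first $n-m$ variables. An $m$-tuple $y$ is *critical* over $a$ if it is real over $a$ and, for some $J$, lies in piece $J$ and annihilates the derivatives of $Q_J$ in the last $m$ variables. These equations form a $\delta$-system, so $y$ is $E$-algebraic over $a$.

**Claim.** *Put $D_m=E^{14+6m}$. If $(a,x)$ is $D_m$-real and $x$ has length $m$, then some $y$ critical over $a$ satisfies $Q(a,y)\le Q(a,x)$.*

This is trivial for $m=0$. Assume it for $m$, and let $(a,x_0,x)$ be $D_{m+1}$-real, with $x$ of length $m$. For each $J$, consider the equations
$$Q_J(a,Y_0,Y)=U,\qquad\partial_{Y_i}Q_J(a,Y_0,Y)=0\quad(1\le i\le m).$$
Subtracting $\sum_{i\ge1}Y_i\partial_{Y_i}Q_J/(2d+2)$ from the first equation turns them into a $\delta$-system in $(Y_0,Y)$.

Call $u$ *attained* if, for some $J$, this system has a solution real over $(a,u)$ in piece $J$. Let $W$ be the union over $J$ of the sets given by Lemma 4.2.1. Let $\mathcal C$ be the finite, totally ordered set of roots of the $w(a,U)$ that are real over $a$.

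*Step 1: if $(a,u)$ is $E^{10}$-real and $u$ is attained, then some attained $c\in\mathcal C$ satisfies $c\le u$.*

We may assume that $u\notin\mathcal C$. Let $c$ be the largest element of $\mathcal C$ below $u$, and put $u'=c+\varepsilon$ with $\varepsilon$ fresh. If there is no such element, put $u'=-1/\varepsilon$. By Lemma 4.1.2, the elements of $W$ have the same non-zero signs at $u$ and $u'$. So $u'$ is attained, by Lemma 4.2.1. Since $Q\ge0$, the case $u'=-1/\varepsilon$ is impossible.

A solution witnessing that $c+\varepsilon$ is attained is integral over $K[a,c,\varepsilon]$. It therefore has a limit, which is a solution over $(a,c)$. Each polynomial either vanishes at the limit or keeps its $\mathrm{rv}$. Hence the limit is real over $(a,c)$ and lies in the same piece. Thus $c$ is attained.

*Step 2: if $(a,y_0,y)$ is $D_m$-real, then some attained $c\in\mathcal C$ satisfies $c\le Q(a,y_0,y)$.*

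By induction, some $y'$ critical over $(a,y_0)$ satisfies $u:=Q(a,y_0,y')\le Q(a,y_0,y)$. Lemma 4.1.1 shows that $(a,y_0,y')$ is $E^{11}$-real. So $(a,u,y_0,y')$ is $E^{10}$-real and $u$ is attained. Now apply Step 1.

*Step 3.* By Step 2 there is a least attained $c\in\mathcal C$, and $c\le Q(a,x_0,x)$. Let $(y_0,y)$, in piece $J$, witness that $c$ is attained. Two applications of Lemma 4.1.1 show that $(a,c,y_0,y)$ is $D_m$-real, because $(2E^2)^2\le E^6$.

Suppose that $\partial_{Y_0}Q_J(a,y_0,y)\ne0$, and take a fresh $\varepsilon$. The points $(a,y_0\pm\varepsilon,y)$ are $D_m$-real. Their pieces may be chosen to differ from $J$ only at indices where $F_j(a,y_0,y)=0$, and these indices contribute terms of order $\varepsilon^2$. Hence
$$Q(a,y_0\pm\varepsilon,y)-c=\pm\varepsilon\,\partial_{Y_0}Q_J(a,y_0,y)+O(\varepsilon^2),$$
which is negative for one choice of sign. Step 2 then contradicts the minimality of $c$. So $(y_0,y)$ is critical over $a$, and the Claim follows.

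Finally, $D_n\le(2d)^{C_1n^2}$ for a suitable absolute $C_1$. Apply the Claim with $m=n$, $a=(\varepsilon_0,\omega)$ and $x=\xi$. The resulting critical point satisfies $y=y^*=\bar y$, so $y\in R^n$. Moreover,
$$\omega\sum_j\min(F_j(y),0)^2+\sum_iy_i^{2d+2}\le\operatorname{Re}\sum_i\xi_i^{2d+2}.$$

Let $R_1$ be the real closed field generated by $K$, $\varepsilon_0$ and the real and imaginary parts of $\xi$. Since $\omega>R_1$, the tuple $y$ lies in the convex hull of $R_1$, and every $\min(F_j(y),0)$ is infinitesimal over $R_1$. The image of $y$ in the ordered residue field of this convex hull satisfies all the conditions $F_j\ge0$. ∎

## 5. Effective strict pro-definability

### 5.1. Proof of Theorem A

By Kaplansky's embedding theorem, $K$ embeds in a field $\mathbb R((t^\Gamma))$ with $\Gamma$ divisible. This field embeds over $K$ in an ultrapower of $K$. Restricting the ultrapower of $\sigma$ to it, we may assume that $K=\mathbb R((t^\Gamma))$. Tarski's theorem will return a solution to the original field.

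Write $|f|=\sigma(f)f$, and define $f\preceq g$ if $\sigma(r|f|-|g|)\ge0$ for some $r\in\mathbb N$. This is a truncated valuation, and $\sigma$ gives a class map with $\nu=2$.

It is residually trivial. Indeed, for equivalent non-null $f$ and $g$, the real number $r=\sup\{r'\in\mathbb R:\sigma(|g|-r'|f|)\ge0\}$ satisfies $f\prec|g|-r|f|$.

Put $d'=(2d)^{C_1n^2}$, and choose $C$ so that $(2d)^{Cn^3}\ge6(d'+1)^{4n+1}$. Theorem 2.2.2(2), applied in degree $d'$, gives a $d'$-real tuple with the signs prescribed by $\sigma$. Now apply Theorem 4.3.1. ∎

### 5.2. Proof of the Main Theorem

Restrictions of types in $\mathscr F$ are definable $\mathscr F$-pretypes. For the converse, fix formulas defining a family of pretypes of order $D$.

By the Main Theorem of [CHY], the canonical parameters of the $\Delta_d$-restrictions of types in $\mathscr F$ form a definable set. This set is invariant, hence $\emptyset$-definable. Our assertion for the fixed family is therefore a sentence of $T^{\rm eq}$, and it suffices to check it in one model.

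For $\mathrm{ACVF}$, take a maximally complete model $K$ with value group $\mathbb R$. For $\mathrm{RCVF}$, take $K=\mathbb R((t^{\mathbb R}))$. For $p\mathrm{CF}$, take the relevant finite extension $K$ of $\mathbb Q_p$.

Over these models all types are definable. This follows from [CHY, Proposition 6.3.3(1)], by which an extension has definable type if and only if it is $vs$-defectless and its residue field and value group extensions have definable types.

Let $\pi$ be an $\mathscr F$-pretype of order $D$ over $K$. We must realise its restriction to $\Delta_d$ by a tuple whose type lies in $\mathscr F$. Each basic axiom used below involves at most $M$ formulas, and so is respected by $\pi$.

*Case (3).* The pretype is a truncated valuation. Apply Theorem 2.2.2(1) and compactness.

*Case (1).* Take a realisation $\xi$ as in case (3), in a field $L$. The elements of $L$ whose values are bounded below in $\Gamma(K)$ form a valuation ring. It contains the coordinates of $\xi$, and $f(\xi)$ is a unit for every non-null $f\in A_d$. The residue of $\xi$ satisfies the same $\Delta_d$-formulas for the induced valuation, and its type is bounded.

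*Case (2).* The pretype gives a truncated ordering. By Theorem A and compactness, its signs on $A_d$ are realised by a tuple $\eta$ in a real closed extension of $K$. If $\pi$ contains $v(f)=v(a)$ with $a\in K^\times$, it also prescribes
$$|a|t^r<|f|<|a|t^{-r}\qquad\text{for all real }r>0.$$
We may therefore pass to the residue field of the convex hull of $K$ without changing these signs. On that field, the formula $v(y)=\sup\{r:|y|<t^r\}$ defines a convex valuation with value group $\mathbb R$, extending that of $K$. The displayed inequalities give $v(f(\eta))=v(a)$. So $\eta$ realises the restriction of $\pi$, and its type is orthogonal to the value group.

*Case (4).* Define $f\preceq g$ if $\pi$ contains $v(af)\le v(g)$ for some $a\in K^\times$. This is a truncated valuation over $K$, regarded as trivially valued.

It is residually trivial. Let $\varpi$ be a uniformiser, and let $f,g$ be equivalent and non-null. Discreteness gives $j$ with $v(g)=v(\varpi^jf)$. Finiteness of the residue field then gives, successively, a Cauchy sequence $a_r\in K$ with $v(g-a_rf)\ge v(\varpi^{j+r}f)$. Its limit $a$ satisfies $f\prec g-af$.

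The $\nu$-th power formulas assign a unique class to each non-null polynomial. By Hensel's lemma, this assignment is a class map.

Apply Theorem 2.2.2(2) in degree $\frac12(2d)^{2^{n-1}}$, which the value of $D$ permits, and then Proposition 3.2.1. We obtain a tuple $\eta$ in $L=K((t^G))$ that induces $\preceq$ and the prescribed classes on $A_d$.

Equip $L$ with the composite of its $t$-adic valuation and the valuation of $K$. As $G$ is divisible, $L$ is then a $p$-adically closed elementary extension of $K$. Both in $\pi$ and at $\eta$, the formula $v(f)\le v(g)$ holds exactly when $g$ is null or $f\prec g-af$ for some $a$ in the valuation ring of $K$. Thus $\eta$ realises the restriction of $\pi$ to $\Delta_d$. ∎

## 6. Concluding remarks and open questions

We do not claim that these bounds are optimal. In particular, our $p$-adic bound is polynomial in $d$ but doubly exponential in $n$. The improvement in Section 4 depends on minimising a function along a real curve, and we have found no $p$-adic substitute for this step.

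**6.1. Question.** Is there a singly exponential bound for the $p$-adic spectrum?

**6.2. Question.** For fixed $n$, can the order in Theorem A be taken linear in $d$?

## References

[ADH] M. Aschenbrenner, L. van den Dries, J. van der Hoeven, *Asymptotic Differential Algebra and Model Theory of Transseries*, Princeton, 2017.

[AJ] P. Andújar Guerrero, W. Johnson, *Around definable types in $p$-adically closed fields*, arXiv:2208.05815.

[BPR] S. Basu, R. Pollack, M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed., Springer, 2006.

[CHY] P. Cubides Kovacsics, M. Hils, J. Ye, *Beautiful pairs*, arXiv:2112.00651.

[Co] P. J. Cohen, *Decision procedures for real and $p$-adic fields*, Comm. Pure Appl. Math. 22 (1969).

[CVY] P. Cubides Kovacsics, M. Vicaría, J. Ye, *Analytification and tropicalization via hyperfields and definable types*, arXiv:2610.30762.

[CY] P. Cubides Kovacsics, J. Ye, *Pro-definability of spaces of definable types*, arXiv:1905.11059.

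[Fl] J. Flenner, *Relative decidability and definability in henselian valued fields*, J. Symbolic Logic 76 (2011).

[GS] V. S. Grinberg, S. V. Sevast'yanov, *Value of the Steinitz constant*, Funct. Anal. Appl. 14 (1980).

[HH] Z. He, M. Hils, *On separable pairs of fields and beautiful pairs of separably closed valued fields*, arXiv:2610.18753.

[HL] E. Hrushovski, F. Loeser, *Non-Archimedean Tame Topology and Stably Dominated Types*, Princeton, 2016.

[LPR] H. Lombardi, D. Perrucci, M.-F. Roy, *An elementary recursive bound for effective Positivstellensatz and Hilbert's 17th problem*, Mem. Amer. Math. Soc. 263 (2020).

[MS] D. Maclagan, B. Sturmfels, *Introduction to Tropical Geometry*, AMS, 2015.

[Re] J. Renegar, *On the computational complexity and geometry of the first-order theory of the reals, Part I*, J. Symbolic Comput. 13 (1992).
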